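# The space of ergodic actions of an arbitrary compact quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li proved that the isomorphism classes of ergodic actions of a co-amenable compact quantum group carry a unique compact Hausdorff topology compatible with continuous fields. We prove the same statement for every compact quantum group. We also prove it for reduced actions when the reduced C\*-algebra is exact, and show that the reduced version is false in general. The counterexample is a finitely generated group whose reduced twisted group C\*-algebras do not form a continuous field. Finally, we settle the problem, left open by Li, of a tautological field over the space of ergodic actions. Such a field exists for tori, but not for SU(n) with n ≥ 6.

## 1. Introduction

Let $G$ be a compact quantum group and $A=C(G)$, in any completion. Let $\mathrm{EA}(G)$ be the set of isomorphism classes of ergodic actions of $G$ on unital C\*-algebras. We say that a topology on a set $\mathcal Z$ of classes of ergodic actions has **property (P)** if the following holds.

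> For every continuous field $(B_t)$ of ergodic actions over a locally compact Hausdorff space, with all fibres in $\mathcal Z$, the map $t\mapsto[B_t]$ is continuous if and only if $t\mapsto \operatorname{mul}(B_t,\gamma)$ is continuous for every $\gamma\in\hat G$.

### Previous results

Li's main theorem [Li, Theorem 1.1] says that if $G$ is **co-amenable**, then $\mathrm{EA}(G)$ has a unique compact Hausdorff topology with property (P). It extends the topologies on actions of full multiplicity that come from work of Olesen–Pedersen–Takesaki, Landstad and Wassermann.

Li's topology is defined by convergence of structure constants, and it is Hausdorff on $\mathrm{EA}(G)$ only when $G$ is co-amenable [Li, Theorem 4.4]. For general $G$ he passes to the quotient $\mathrm{EA}^\sim(G)$, in which different completions of one algebra of regular functions are identified. He shows that this quotient has a unique compact Hausdorff topology satisfying (P) for all *semi*-continuous fields [Li, Theorem 1.3]. To my knowledge these are the best results on the problem to date.

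For a discrete group, reduced twisted group C\*-algebras form a lower semi-continuous field in the cocycle, and a continuous field if the group is amenable [Ri]. For continuity results for exact groups see [CJ].

### New results

**Theorem A.** *For every compact quantum group $G$, the set $\mathrm{EA}(G)$ has a unique compact Hausdorff topology with property (P). Moreover:*

1. *There is one continuous field over a compact Hausdorff space, with continuous multiplicities, in which every ergodic action of $G$ occurs as a fibre.*
2. *Li's topology on $\mathrm{EA}^\sim(G)$ is the quotient topology, and it is the only Hausdorff topology on that set with property (P).*
3. *If $\hat G$ is countable, then $\mathrm{EA}(G)$ is metrizable. In that case $[B_n]\to[B_\infty]$ if and only if the $B_n$ are the fibres of a continuous field over $\mathbb N\cup\{\infty\}$ with continuous multiplicities.*

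Let $\mathrm{EA}_r(G)\subset \mathrm{EA}(G)$ consist of the reduced actions. It maps bijectively onto $\mathrm{EA}^\sim(G)$, so it also carries Li's topology.

**Theorem B.** *If $C_r(G)$ is exact, then reduction is a continuous retraction of $\mathrm{EA}(G)$ onto $\mathrm{EA}_r(G)$. On $\mathrm{EA}_r(G)$ the topology of Theorem A equals Li's, and it is the unique compact Hausdorff topology with property (P).*

This applies, for example, to the free orthogonal quantum groups [VV] and to duals of exact groups. The exactness hypothesis cannot be dropped.

**Theorem C.** *There are a finitely generated group $\Lambda$, a cocycle $c\in Z^2(\Lambda,\mathbb Z)$ and a finitely supported function $a$ on $\Lambda$ such that*
$$\|a\|_{C_r^*(\Lambda)}<82,\qquad \|a\|_{C_r^*(\Lambda,\,e^{2\pi itc})}=102\quad\text{for every irrational }t .$$
*Consequently $\mathrm{EA}_r(\hat\Lambda)$ is not closed in $\mathrm{EA}(\hat\Lambda)$. For $G$ the dual of $\Lambda\times\mathbb Z^2$, the set $\mathrm{EA}_r(G)$ has more than one compact Hausdorff topology with property (P).*

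Continuity of this one-parameter field for all discrete groups is asserted in the discussion leading to [Ha, Theorem 2.7]. Theorem C shows that the assertion needs an additional hypothesis.

Call a continuous field over $\mathrm{EA}(G)$, or over an open subset, **tautological** if its fibre at each point represents that point. Before his Theorem 5.11, Li recalls that such a field exists over the *faithful* ergodic actions of a torus, and says that he was unable to extend this to arbitrary compact quantum groups. No such extension exists.

**Theorem D.** *Let $G$ be a compact connected Lie group.*

1. *If $G$ is a torus, there is a tautological field over all of $\mathrm{EA}(G)$.*
2. *Let $G$ be non-abelian. Suppose that its rank is at least $10$, or that its rank is at least $5$ and it is the product of a simply connected group and a torus. Then some point of $\mathrm{EA}(G)$ has no neighbourhood carrying a tautological field.*

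Thus, in rank at least 10, a tautological field exists exactly for tori.

For Theorem A we replace structure constants by C\*-seminorms. The compactness proof is close in spirit to the equivariant ultraproducts of [GKL], and the local lifting of bases is Li's. Theorem B uses the exactness argument of Kirchberg and Wassermann [KW]. In Theorem C, using lamp groups to cut out subgraphs of a Cayley graph is a known device [LNW], recently applied to expanders in [Yu]. The new ingredient is a central extension that changes the signs on large relators, together with a uniform norm estimate.

## 2. Conventions

We use the definitions of [Li]. The symbols $\otimes$ and $\odot$ denote the minimal and algebraic tensor products. An action is a coassociative unital \*-homomorphism $\sigma:B\to B\otimes A$ such that $\sigma(B)(1\otimes A)$ has dense span. It is ergodic if its fixed points are the scalars. Injectivity of $\sigma$ is not assumed; it is automatic when $A$ is the universal completion.

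Let $\mathcal A\subset A$ be the Hopf \*-algebra and $h$ the Haar state. Fix unitary matrices $u^\gamma\in M_{d_\gamma}(\mathcal A)$ representing the classes $\gamma\in\hat G$. For an action put
$$M_\gamma(B)=\Big\{b\in B^{d_\gamma}:\ \sigma(b_i)=\sum_j b_j\otimes u^\gamma_{ji}\Big\},\qquad \operatorname{mul}(B,\gamma)=\dim M_\gamma(B).$$
We use the following facts, due to Woronowicz, Podleś [Po] and Boca [Bo]; see [Li, §§2.1, 4].

* There are $\rho^\gamma_{ij}\in A^*$ with $\rho_{ij}^\gamma(u^\beta_{kl})=\delta_{\gamma\beta}\delta_{ik}\delta_{jl}$.
* The entries of the elements of all the $M_\gamma(B)$ span a dense \*-subalgebra, the algebra of regular functions.
* For ergodic actions, $(\mathrm{id}\otimes h)\sigma=\omega(\cdot)1$ for a state $\omega$. Also $\operatorname{mul}(B,\gamma)\le N_\gamma$ for an integer $N_\gamma$ independent of $B$, with $N_\gamma=1$ when $d_\gamma=1$.

Define $P_\gamma(b)=\big((\mathrm{id}\otimes\rho^\gamma_{i1})\sigma(b)\big)_i$. Then
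$$P_\gamma(m_l)=\delta_{\beta\gamma}\delta_{l1}\,m\qquad(m\in M_\beta(B)).\tag{1}$$
By density, $P_\gamma$ is a bounded map of $B$ onto $M_\gamma(B)$.

For $b,b'\in M_\gamma(B)$ the element $\sum_i b_ib_i'^*$ is fixed by $\sigma$. So for an ergodic action, $\langle b,b'\rangle1=\sum_i b_ib_i'^*$ defines an inner product, and $\|b_i\|^2\le\langle b,b\rangle$.

A continuous field of actions over a compact space $T$ is a family $(B_t,\sigma_t)$ with a C\*-algebra of sections $\mathfrak B\subset\prod_t B_t$. The algebra $\mathfrak B$ must contain $C(T)$ and surject onto every fibre, each function $t\mapsto\|b(t)\|$ must be continuous, and $\prod\sigma_t$ must map $\mathfrak B$ into $\mathfrak B\otimes A\subset\prod_t(B_t\otimes A)$. Over a locally compact base we restrict to compact neighbourhoods.

**Lemma 2.1** (cf. [Li, Lemma 5.13]). *In a continuous field of ergodic actions, suppose $\operatorname{mul}(B_t,\gamma)$ is constant near $t_0$. Then every orthonormal basis of $M_\gamma(B_{t_0})$ extends, near $t_0$, to orthonormal bases of $M_\gamma(B_t)$ whose entries are continuous sections.*

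*Proof.* The formula for $P_\gamma$ makes sense on $\mathfrak B$ and commutes with evaluation. Lift the first entry of each basis vector to $\mathfrak B$ and apply $P_\gamma$. By (1), this extends the basis vectors to sections of $M_\gamma(B_t)$. Their inner products are continuous, by polarization of $\langle b,b\rangle=\|\sum b_ib_i^*\|$. Now apply Gram–Schmidt. ∎

## 3. Proof of Theorem A

### Framed actions

A **frame** of an ergodic action is a choice, for every $\gamma$, of vectors $e_{\gamma1},\dots,e_{\gamma N_\gamma}\in M_\gamma(B)$ such that
$$b=\sum_k\langle b,e_{\gamma k}\rangle e_{\gamma k}\qquad\text{for all }b\in M_\gamma(B).\tag{2}$$
Equivalently, the vectors define a coisometry $\mathbb C^{N_\gamma}\to M_\gamma(B)$. An orthonormal basis padded with zeros is a frame. Frame vectors have length at most $1$, and $\sum_k\langle e_{\gamma k},e_{\gamma k}\rangle=\operatorname{mul}(B,\gamma)$. The compact group $\mathcal U=\prod_\gamma U(N_\gamma)$ acts transitively on the frames of $B$.

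Let $\mathcal F$ be the free unital \*-algebra on symbols $x_{\gamma ki}$, where $k\le N_\gamma$ and $i\le d_\gamma$. Define a \*-homomorphism
$$\delta:\mathcal F\to\mathcal F\odot\mathcal A,\qquad\delta(x_{\gamma ki})=\sum_jx_{\gamma kj}\otimes u^\gamma_{ji}.$$
This makes $\mathcal F$ a comodule over the cosemisimple coalgebra $\mathcal A$. Hence $\mathcal F$ is spanned by the entries of the spaces $M_\gamma(\mathcal F)$, defined as above using $\delta$.

A framed action gives a \*-homomorphism $\pi:\mathcal F\to B$, $x_{\gamma ki}\mapsto(e_{\gamma k})_i$. It has dense range and satisfies $\sigma\pi=(\pi\otimes\mathrm{id})\delta$. The C\*-seminorm $\nu(f)=\|\pi(f)\|$ therefore determines the framed action up to isomorphism.

Let $Q$ be the set of all these seminorms, with the topology of pointwise convergence. Write $B_\nu,\sigma_\nu,\pi_\nu$ for the data belonging to $\nu\in Q$. Since $\nu(x_{\gamma ki})\le1$, each number $C_f=\sup_{\nu\in Q}\nu(f)$ is finite.

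**Lemma 3.1.** *Let a net $\nu_j\in Q$ converge pointwise to a C\*-seminorm $\nu$, with completion $\pi:\mathcal F\to B$. For every C\*-algebra $D$ and every $w\in\mathcal F\odot D$,*
$$\|(\pi\otimes\mathrm{id})w\|_{B\otimes D}\le\liminf_j\|(\pi_{\nu_j}\otimes\mathrm{id})w\|.$$

*Proof.* Pass to a subnet that realizes the lower limit and along which $p(y)=\lim_j\|(\pi_{\nu_j}\otimes\mathrm{id})y\|$ exists for all $y\in\mathcal F\odot D$. Then $p$ is a C\*-seminorm, and $p(\sum f_i\otimes d_i)\le\sum\nu(f_i)\|d_i\|$. So $p$ descends to $\pi(\mathcal F)\odot D$ and extends by continuity to a C\*-seminorm on $B\odot D$.

For every contractive $\varphi\in D^*$, passing to the limit gives $\|(\mathrm{id}\otimes\varphi)y\|_B\le p(y)$. Thus $p$ is a C\*-norm on $B\odot D$. By Takesaki's theorem it dominates the minimal norm. ∎

**Proposition 3.2.** *$Q$ is compact.*

*Proof.* We show that $Q$ is closed in $\prod_f[0,C_f]$. Let $\nu_j\to\nu$ and $\pi:\mathcal F\to B$ be as in Lemma 3.1. Note that $\nu(1)=1$.

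*The action.* The lemma gives
$$\|(\pi\otimes\mathrm{id})\delta(f)\|\le\liminf_j\|\sigma_{\nu_j}\pi_{\nu_j}(f)\|\le\nu(f).$$
So $\delta$ induces a coassociative unital \*-homomorphism $\sigma:B\to B\otimes A$. It satisfies the density condition, because $\sum_i\delta(m_i)(1\otimes u^{\gamma*}_{ki})=m_k\otimes1$ for $m\in M_\gamma(\mathcal F)$.

*Ergodicity.* Suppose $\delta(f)=f\otimes1$. Then $\pi_{\nu_j}(f)=z_j1$ with $|z_j|\le C_f$. Along a subnet $z_j\to z$, so $\nu(f-z)=0$ and $\pi(f)$ is scalar. Applying this to the elements $(\mathrm{id}\otimes h)\delta(f)$ shows that $(\mathrm{id}\otimes h)\sigma$ is scalar-valued on $\pi(\mathcal F)$, hence on $B$. So $\sigma$ is ergodic.

*The frame.* Put $e_{\gamma k}=(\pi(x_{\gamma ki}))_i$. For $m\in M_\gamma(\mathcal F)$, equation (2) says that every $\nu_j$ vanishes on
$$m_i-\sum_{k,l}m_l\,x_{\gamma kl}^*\,x_{\gamma ki}.$$
Hence so does $\nu$, and (2) holds in $B$ for $b\in\pi(M_\gamma(\mathcal F))$. By (1) this space equals $P_\gamma(\pi(\mathcal F))$, which is dense in $P_\gamma(B)=M_\gamma(B)$. So (2) holds for all $b$, and $\nu\in Q$. ∎

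### The topology

The group $\mathcal U$ acts on $Q$ by linear substitutions in the generators. A substitution turns a fixed $f$ into a combination of finitely many fixed monomials, with coefficients continuous on $\mathcal U$. So the action is jointly continuous. Its orbits are the isomorphism classes of ergodic actions. We give
$$\mathrm{EA}(G)=Q/\mathcal U$$
the quotient topology. It is compact Hausdorff, and the quotient map $q$ is open. The multiplicities are continuous, since
$$\operatorname{mul}(B_\nu,\gamma)=\nu\Big(\sum_{k,i}x_{\gamma ki}x_{\gamma ki}^*\Big).$$

*The field over $Q$.* Let $\mathfrak B_Q\subset\prod_\nu B_\nu$ be the closure of the set of sections $\nu\mapsto\sum_ig_i(\nu)\pi_\nu(f_i)$, with $g_i\in C(Q)$ and $f_i\in\mathcal F$. These sections have continuous norm, by the definition of the topology and the triangle inequality. The map $\prod\sigma_\nu$ sends them into $\mathfrak B_Q\odot\mathcal A$. So $\mathfrak B_Q$ is a continuous field of actions, which proves assertion 1.

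*Property (P).* If $t\mapsto[B_t]$ is continuous, so are the multiplicities. Conversely, suppose the multiplicities are continuous. Fix $t_0$ and frame $B_{t_0}$ by padded orthonormal bases, obtaining $\nu_0\in Q$.

A basic neighbourhood $W$ of $\nu_0$ is defined by finitely many $f_i\in\mathcal F$, and these involve only a finite set $J\subset\hat G$. For $\gamma\in J$, extend the bases by Lemma 2.1. For $\gamma\notin J$, choose frames of $B_t$ arbitrarily. This gives $\nu_t\in Q$ for $t$ near $t_0$. Each $\nu_t(f_i)$ is the norm of a continuous section. Hence $\nu_t\in W$ and $[B_t]\in q(W)$ for $t$ near $t_0$, as required.

*Uniqueness.* We prove slightly more. Let $\mathcal Z\subset\mathrm{EA}(G)$ be closed, and let $\mathcal T$ be a Hausdorff topology on $\mathcal Z$ with property (P). Apply (P) to the restriction of $\mathfrak B_Q$ to $q^{-1}(\mathcal Z)$. It follows that the identity $\mathcal Z\to(\mathcal Z,\mathcal T)$ is continuous. As $\mathcal Z$ is compact, it is a homeomorphism.

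*Assertions 2 and 3.* For any Hausdorff topology on $\mathrm{EA}^\sim(G)$ with property (P), the surjection $Q\to\mathrm{EA}^\sim(G)$ is continuous, hence a quotient map. Li's topology is one such topology, which proves assertion 2.

If $\hat G$ is countable, then $Q$ and $Q/\mathcal U$ are metrizable. Since $q$ is open, convergent sequences lift to $Q$, and we can pull back $\mathfrak B_Q$ along the lift. Together with (P), this proves assertion 3. ∎

## 4. Proof of Theorem B

The reduction $B_r$ of $B$ is its image in the GNS representation of $\omega$. It carries an action, and $B\to B_r$ is equivariant and bijective on regular functions [Li, Proposition 3.4]. So reduction defines a $\mathcal U$-equivariant map $\nu\mapsto\nu_r$ of $Q$.

Let $\lambda:A\to D=C_r(G)$ be the canonical map. Since $\mathrm{id}\otimes h$ is faithful on $B\otimes D$, the kernel of $(\mathrm{id}\otimes\lambda)\sigma$ is $\{b:\omega(b^*b)=0\}$. This set is therefore a two-sided ideal, so it is the kernel of the GNS representation. Hence
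$$\nu_r(f)=\|w(\nu)\|,\qquad\text{where } w(\nu)=(\pi_\nu\otimes\lambda)\delta(f)\in B_\nu\otimes D .$$
This function of $\nu$ is lower semi-continuous by Lemma 3.1.

For upper semi-continuity at $\nu_0$, let $I\subset\mathfrak B_Q$ be the kernel of evaluation at $\nu_0$. Exactness of $D$ gives $(\mathfrak B_Q\otimes D)/(I\otimes D)=B_{\nu_0}\otimes D$. Given $\varepsilon>0$, choose $y\in I\odot D$ with $\|w-y\|<\|w(\nu_0)\|+\varepsilon$. Since $\|y(\nu)\|\to0$ as $\nu\to\nu_0$, we get $\limsup\|w(\nu)\|\le\|w(\nu_0)\|+\varepsilon$.

So reduction is a continuous retraction, and its image $\mathrm{EA}_r(G)$ is compact. The continuous bijection $\mathrm{EA}_r(G)\to\mathrm{EA}^\sim(G)$ is then a homeomorphism. Uniqueness on closed subsets was proved in Section 3. ∎

## 5. Proof of Theorem C

### 5.1. Results used

Put $d=102$. By [LPS], with the prime $101$, there are finite connected bipartite $d$-regular graphs $\Theta_1,\Theta_2,\dots$ with girths $g_n\to\infty$ and diameters $O(g_n)$. Passing to a subsequence, assume $1<\lfloor g_n/8\rfloor<\lfloor g_{n+1}/8\rfloor$.

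**(S1)** [Os, Theorem 1 and §2.3] The edges can be oriented and labelled by a finite set $S$ with two properties. The labels in $S^\pm=S\sqcup S^{-1}$ of the edges leaving any vertex are distinct. The label of a non-backtracking path of length at least $g_n/8$ in $\Theta_n$ labels no other path in $\bigsqcup_m\Theta_m$.

Let $F$ be the free group on $S$, let $N$ be the normal closure of the labels of all closed paths, and put $\Gamma=F/N$. Its Cayley graph $Y$ is bipartite. Choose a rooted spanning tree in each $\Theta_n$. For each oriented edge $e$ outside the tree, let $r_e\in N$ be the label of its fundamental loop.

**(S2)** [Gr, Theorem 2.18] The presentation of $\Gamma$ by the cyclic reductions of the $r_e$ is aspherical. Consequently $N/[N,N]$ is the free $\mathbb Z\Gamma$-module on the $r_e$, and $N/[F,N]$ is the free abelian group on them.

**(S3)** [GS, §2] Every label-preserving map $\Theta_n\to Y$ is an embedding.

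We call such a map a **relator** $R$, regard it as a subgraph of $Y$, and put $g_R=g_n$. By (S1),
$$\text{a geodesic lying in two distinct relators }R,R'\text{ has length}<\tfrac18\min(g_R,g_{R'}).\tag{3}$$

**(S4)** (Strebel's classification of bigons [St, Theorem 35], in the graphical form of [GS, §2].) Two geodesics in $Y$ that meet exactly in their two endpoints bound a disc diagram that is a single face or a ladder. The boundary of each face is a simple cycle in a relator $R$, and its interior arcs have length less than $g_R/8$. The face at a common endpoint is bounded by end segments of the two geodesics and at most one interior arc.

**(S5)** [MSS, Theorem 5.3] The edges of $\Theta_n$ can be given signs $(-1)^{\epsilon_e}$, with $\epsilon_e\in\{0,1\}$, so that all eigenvalues of the signed adjacency matrix are at most $2\sqrt{d-1}$.

After conjugating by a diagonal sign matrix, we may assume that $\epsilon_e=0$ on the spanning tree.

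### 5.2. A decomposition of the Cayley graph

**Lemma 5.1.** *There are pairwise disjoint vertex sets $V_R\subset R$, one for each relator, and a forest $Y_0\subset Y$, such that every edge outside $Y_0$ belongs to some relator $R$ and has both endpoints in $V_R$.*

*Proof.* Fix a vertex $o$. All geodesics below start at $o$.

*Step 1. If two geodesics to $v$ have different last edges, then some relator $R$ contains terminal segments of both, each longer than $3g_R/8$.*

Apply (S4) to the parts after their last common vertex before $v$. The face at $v$ lies in a relator $R$. It is bounded by terminal segments of lengths $\ell,\ell'$ and by an arc of length $k<g_R/8$, possibly $k=0$. This arc joins vertices whose distances from $o$ differ by $|\ell-\ell'|$, so $|\ell-\ell'|\le k$. Hence
$$2\min(\ell,\ell')\ge(\ell+\ell'+k)-2k>3g_R/4.$$

Let $V_R$ be the set of vertices reached by a geodesic that has a terminal segment of length at least $g_R/4$ in $R$.

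*Step 2. The sets $V_R$ are pairwise disjoint.*

Suppose geodesics $p,p'$ witness $v\in V_R\cap V_{R'}$, with $R\ne R'$. By (3), their maximal common terminal segment is shorter than $\min(g_R,g_{R'})/8$. Delete it. The remaining geodesics have different last edges. They end with segments longer than $g_R/8$ in $R$ and longer than $g_{R'}/8$ in $R'$, respectively.

Step 1 gives a relator $R''$ containing terminal segments of both that are longer than $3g_{R''}/8$. By (3), $R=R''=R'$, a contradiction.

*Step 3. The forest.*

Since $Y$ is bipartite, each edge has an upper endpoint, farther from $o$ than the other. Say that the edge descends from it. Let $Y_0$ consist of the edges that are the only edge descending from their upper endpoint. A farthest vertex of a cycle has two descending edges in the cycle, so $Y_0$ is a forest.

If $e\notin Y_0$, then $e$ and some other edge are the last edges of geodesics to the same vertex. Step 1 gives a relator $R$ containing $e$. Since $3g_R/8-1\ge g_R/4$, both endpoints of $e$ lie in $V_R$. ∎

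Step 1 also shows that $Y$ has no multiple edges. So the elements of $S^\pm$ have distinct nontrivial images in $\Gamma$.

### 5.3. The group and the operator

Let $Z=\langle\iota\rangle\times\langle z\rangle\cong\mathbb Z/2\times\mathbb Z$. By (S2) there is a homomorphism $\phi:N\to Z$, invariant under conjugation by $F$, with
$$\phi(r_e)=(\iota z^n)^{\epsilon_e}\qquad(e\text{ in }\Theta_n).$$
Then $\tilde\Gamma=(F\times Z)/\{(r,\phi(r)^{-1}):r\in N\}$ is a central extension of $\Gamma$ by $Z$. Write $\tilde s$ for the image of $s\in S^\pm$ in $\tilde\Gamma$.

Choose a finite cyclic group $K$ and a bijection of $\hat K$ with the set of $d$-element subsets of $S^\pm$. Put
$$L=\bigoplus_\Gamma K,\qquad X=\hat L=\hat K^\Gamma,\qquad\tilde\Lambda=L\rtimes\tilde\Gamma,\qquad\Lambda=\tilde\Lambda/\langle z\rangle,$$
where $\tilde\Gamma$ acts by translation through $\Gamma$. The groups $\tilde\Lambda$ and $\Lambda$ are finitely generated, and $Z$ is central in $\tilde\Lambda$.

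Let $p_s\in\mathbb C[L]\subset C(X)$ be the indicator function of $\{x:s\in x(1)\}$. Define the self-adjoint element
$$a=\frac{1-\iota}{2}\sum_{s\in S^\pm}p_s\,\tilde s\,p_{s^{-1}}\in\mathbb C[\tilde\Lambda].$$
Its support maps injectively to $\Lambda\setminus\{1\}$. Choose a normalized section $\Lambda\to\tilde\Lambda$ whose image contains this support, and let $c\in Z^2(\Lambda,\mathbb Z)$ be its cocycle. We may then regard $a$ as a function on $\Lambda$. Its norm $\|a\|_t$ in $C^*_r(\Lambda,e^{2\pi itc})$ is its norm in the representation of $\tilde\Lambda$ induced from the character $z\mapsto e^{2\pi it}$ of $\langle z\rangle$.

Induce in stages through $L\times Z$. The element $a$ vanishes on the part where $\iota=1$. The remaining part is the direct integral over $x\in X$ of the following representations.

Put $\chi_t(\iota)=-1$ and $\chi_t(z)=e^{2\pi it}$. The Hilbert space consists of the functions $\xi$ on $\tilde\Gamma$ that satisfy $\xi(gw)=\chi_t(w)\xi(g)$ for $w\in Z$ and are square-summable over $\Gamma$. The group $\tilde\Gamma$ acts by right translation, and $f\in C(X)$ acts by multiplication by $f(g^{-1}x)$. So $a$ acts by
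$$(A_{x,t}\xi)(g)=\sum_{s\in x(g),\ s^{-1}\in x(gs)}\xi(g\tilde s),$$
where $x$ is evaluated on images in $\Gamma$.

This is an adjacency operator, with weights of modulus one, on a subgraph $Y_x\subset Y$ of degree at most $d$. Its norm is lower semi-continuous in $x$, and Haar measure on $X$ has full support. Therefore
$$\|a\|_t=\sup_{x\in X}\|A_{x,t}\|\le d.\tag{4}$$

Given a relator $R\cong\Theta_n$, lift its spanning tree to $\tilde\Gamma$ by following the labels. Use the values of $\xi$ at the lifted vertices as coordinates on $R$. By the definition of $\phi$, an oriented edge $e$ of $R$ then has weight
$$(-e^{2\pi int})^{\epsilon_e}.\tag{5}$$

### 5.4. The two estimates

*Irrational $t$.* Fix a relator $R\cong\Theta_n$. Choose $x$ so that $x(v)$, for $v\in R$, is the set of labels leaving $v$ in $R$. Then $R$ is a component of $Y_x$. Testing on the vector with all coordinates on $R$ equal to $1$, and using (5), gives
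$$\|a\|_t\ge d\cdot\operatorname{Re}(-e^{2\pi int}).$$
The numbers $nt$ accumulate at $1/2$ modulo $1$. With (4), this gives $\|a\|_t=d=102$.

*The case $t=0$.* Fix $x$ and a finitely supported $\xi$. Split $\langle A_{x,0}\xi,\xi\rangle$ into the contributions of the edges of $Y_x$, grouped according to Lemma 5.1.

The forest $Y_0\cap Y_x$ has degree at most $d$, so it contributes at most $2\sqrt{d-1}\,\|\xi\|^2$.

For a relator $R$, let $\eta$ be the vector of coordinates of $\xi$ on $V_R$, extended by zero to $R$. For an edge $e=vv'$ of $R$ put
$$b_e=2(-1)^{\epsilon_e}\operatorname{Re}\big(\eta(v)\overline{\eta(v')}\big).$$
By (S5), $\sum_eb_e\le2\sqrt{d-1}\,\|\eta\|^2$. By regularity, $\sum_e|b_e|\le d\|\eta\|^2$. So any subset of the edges of $R$ with endpoints in $V_R$ contributes at most
$$\sum_e\max(b_e,0)=\tfrac12\sum_e(b_e+|b_e|)\le\Big(\frac d2+\sqrt{d-1}\Big)\|\eta\|^2 .$$

The sets $V_R$ are disjoint, so $A_{x,0}\le d/2+3\sqrt{d-1}$. The spectrum of $A_{x,0}$ is symmetric, because $Y$ is bipartite. By (4),
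$$\|a\|_0\le51+3\sqrt{101}<82 .$$

### 5.5. Consequences for ergodic actions

For the dual of a discrete group $\Delta$, take $A=C_r^*(\Delta)$. The reduced ergodic actions with all multiplicities equal to one are the algebras $C^*_r(\Delta,\tau)$. They are classified by $[\tau]\in H^2(\Delta,\mathbb T)$. Their structure constants are the values of $\tau$, so Li's topology on them is the usual compact group topology of $H^2(\Delta,\mathbb T)$.

Let $t_n\to0$ be irrational, and put $\tau_n=e^{2\pi it_nc}$ and $B_n=C_r^*(\Lambda,\tau_n)$. The canonical unitaries frame $B_n$ and give $\nu_n\in Q$. Every cluster point of $(\nu_n)$ is a completion of $\mathbb C[\Lambda]$ in which $a$ has norm $102$, so it is not reduced. By compactness of $Q$, the sequence $[B_n]$ has cluster points and none of them is reduced. Thus $\mathrm{EA}_r(\hat\Lambda)$ is not closed.

By Urysohn's lemma there is a continuous $\psi:\mathrm{EA}(\hat\Lambda)\to[0,\frac12]$ with $\psi[C^*_r(\Lambda)]=0$ and $\psi[B_n]=\frac12$ for all large $n$.

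Now let $\Delta=\Lambda\times\mathbb Z^2$ and $\kappa_s((g,m),(g',m'))=e^{2\pi i\,s\,m_1m_2'}$. The subset $H^2(\Delta,\mathbb T)\subset\mathrm{EA}_r(\hat\Delta)$ is defined by requiring multiplicity one on a finite generating set, so it is clopen in Li's topology. On this subset define
$$\Psi[\tau]=[\tau\kappa_{s(\tau)}],\qquad s(\tau)=\psi[C^*_r(\Lambda,\tau|_\Lambda)],$$
and let $\Psi$ be the identity elsewhere. Since $\kappa_s$ is trivial on $\Lambda$, the map $\Psi$ is a bijection. It preserves multiplicities.

Consider a continuous field $(B_t)$ of reduced actions of $\hat\Delta$ with continuous multiplicities. The map $t\mapsto[B_t]$ is continuous both for Li's topology and for that of Theorem A. Restricting frames and seminorms to $\Lambda$ shows that $s$ is continuous for the latter topology. So $t\mapsto\Psi[B_t]$ is continuous for Li's topology.

Hence Li's topology and its pull-back under $\Psi$ are both compact Hausdorff and have property (P). They are different, because $\Psi$ is discontinuous for Li's topology. Indeed, the inflations of $\tau_n$ to $\Delta$ tend to $1$, whereas $\Psi[\tau_n]\to[\kappa_{1/2}]\neq[1]=\Psi[1]$. ∎

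## 6. Proof of Theorem D

### 6.1. Tori

Let $G=\mathbb T^n$. It suffices to find a continuous section of $q:Q\to\mathrm{EA}(G)$ and pull back $\mathfrak B_Q$.

For an ergodic action $B$, the set $H=\{k\in\mathbb Z^n:\operatorname{mul}(B,k)=1\}$ is a subgroup, and each $M_k(B)$ with $k\in H$ is spanned by a unitary. Enumerate $\mathbb Z^n$. Choose a basis $k_1,\dots,k_r$ of $H$ greedily: $k_j$ is the first element such that $k_1,\dots,k_j$ is part of a basis of $H$. Choose unitaries $v_j\in M_{k_j}(B)$. Frame $B$ by
$$e_k=v_1^{m_1}\cdots v_r^{m_r}\quad\text{for }k=\textstyle\sum m_jk_j\in H,\qquad e_k=0\quad\text{for }k\notin H.$$
Another choice of the $v_j$ multiplies the frame by a character of $H$. This character extends to $\mathbb Z^n$, so it is implemented by an element of $G$, which acts as an equivariant automorphism. We obtain a well-defined section $s$ of $q$.

Linearly independent vectors are part of a basis of $H$ exactly when they lie in $H$ and their half-open parallelepiped contains no nonzero point of $H$. So the first $r$ greedy choices depend on finitely many multiplicities, and they are the same for all actions near $B$.

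Given $f\in\mathcal F$, it follows that there is a fixed \*-polynomial $f'$ in the generators indexed by $k_1,\dots,k_r$ such that $s(q(\nu))(f)=\nu(f')$ whenever $q(\nu)$ is near $[B]$. So $s\circ q$ is continuous, and hence so is $s$.

### 6.2. A family of actions

Let $G$ be as in part 2. Let $T$ be a maximal torus and $V=\hat T\otimes\mathbb R$. For an alternating real form $\theta$ on $V$, let $C_\theta$ be the noncommutative torus generated by unitaries $w_\lambda$, $\lambda\in\hat T$, with $w_\lambda w_\mu=e^{i\theta(\lambda,\mu)/2}w_{\lambda+\mu}$. The torus acts by $t\cdot w_\lambda=\lambda(t)w_\lambda$. Let
$$B_\theta=\{f\in C(G,C_\theta):f(tg)=t\cdot f(g)\text{ for }t\in T\},$$
with $G$ acting by right translation.

Write $u^\gamma$ in a basis of weight vectors, with weights $\lambda_k$. An element $b\in M_\gamma(B_\theta)$ is determined by the values $b_k(1)\in\mathbb Cw_{\lambda_k}$. Hence $B_\theta$ is ergodic, and the rows $(w_{\lambda_k}u^\gamma_{ki})_i$ form an orthonormal basis of $M_\gamma(B_\theta)$.

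The structure constants in these bases are continuous in $\theta$. As $G$ is co-amenable, our topology is Li's, so $\theta\mapsto[B_\theta]$ is continuous. If $n\in N_G(T)$ represents a Weyl group element $s$, then left translation by $n$, combined with $w_\lambda\mapsto w_{s\lambda}$, gives an equivariant isomorphism $B_\theta\cong B_{s\theta}$.

In any action isomorphic to some $B_\theta$, define an operator $\mathcal R$ on $M_\gamma\otimes M_{\gamma'}$ by
$$\langle\mathcal R(b\otimes c),b'\otimes c'\rangle1=\sum_{i,j}b_i\,c_j\,b_i'^*\,c_j'^* .\tag{6}$$
Substituting the bases above shows that the right side is scalar and that $\mathcal R$ is diagonal, with entries $e^{i\theta(\lambda,\mu)}$ on pairs of weights. The definition itself involves no choice of basis.

### 6.3. Choice of parameters

Let $\varrho$ be the half-sum of the positive roots. Put $m=1$ if $G$ is the product of a simply connected group and a torus, and $m=2$ otherwise. Then $\beta=m\varrho$ lies in $\hat T$. Fix a simple root $\alpha$, let $\mathfrak z=\ker\alpha\subset V^*$, and write $\bar\lambda=\lambda|_{\mathfrak z}$. The rank hypothesis gives
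$$\dim\mathfrak z\ge(m+1)^2.\tag{7}$$

Let $J\subset\hat G$ consist of the irreducible representation of highest weight $\beta$, a basis of the character group $\operatorname{Hom}(G,\mathbb T)$, and the inverses of those characters. Let $\Omega$ be the set of weights of their direct sum, with multiplicities $n_\lambda$, and let $D=\sum n_\lambda$.

Then $\Omega$ spans $V$, and $n_{-\lambda}=n_\lambda$. The weights with $\bar\lambda=\bar\beta$ are exactly $\beta-j\alpha$ for $0\le j\le m$, each of multiplicity one. Put $C=\{\bar\lambda:\lambda\in\Omega\}$, which spans $\mathfrak z^*$.

A permutation $p$ of $C$ with $p(c)\wedge p(c')=c\wedge c'$ for all $c,c'$ must be $\pm\mathrm{id}$. To see this, take a basis $(c_i)$ inside $C$; it has at least three elements. Intersecting two coordinate planes gives $p(c_i)=t_ic_i$. Since $t_it_j=1$ for $i\neq j$, all the $t_i$ equal one sign $t$. Finally $(tp(c)-c)\wedge c_i=0$ for all $i$, so $p(c)=tc$.

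By avoiding finitely many proper subspaces, we can therefore choose an alternating form $\vartheta$ on $\mathfrak z^*$ such that:

* (a) $|\vartheta(c,c')|<\pi$ for $c,c'\in C$;
* (b) the functionals $\vartheta(c,\cdot)$, $c\in C$, are distinct;
* (c) the only permutations of $C$ preserving $\vartheta$ are $\pm\mathrm{id}$.

For $v\in\mathfrak z$ define
$$\theta_v(\lambda,\mu)=\vartheta(\bar\lambda,\bar\mu)+\lambda(\alpha^\vee)\mu(v)-\lambda(v)\mu(\alpha^\vee).$$
The reflection in $\alpha$ takes $\theta_v$ to $\theta_{-v}$. So $[B_{\theta_v}]=[B_{\theta_{-v}}]$.

### 6.4. The obstruction

Suppose there is a tautological field near $[B_{\theta_0}]$. By Lemma 2.1, identify $\bigoplus_{\gamma\in J}M_\gamma$ continuously with $\mathbb C^D$ near this point. For small $v$, formula (6) gives a matrix $\mathcal R(v)$ that is continuous in $v$. It depends only on the point $[B_{\theta_v}]$, so it is even in $v$. By (a), the principal logarithm
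$$r(v)=-i\log\mathcal R(v)=\sum_{\lambda,\mu\in\Omega}\theta_v(\lambda,\mu)\,E_\lambda(v)\otimes E_\mu(v)\tag{8}$$
is also continuous and even. Here the $E_\lambda(v)$ are orthogonal projections of rank $n_\lambda$ with sum $1$. They come from a choice of isomorphism of the fibre with $B_{\theta_v}$, and need be neither continuous nor even.

*Step 1. The sums $\sum_{\bar\lambda=c}E_\lambda(v)$ may be taken continuous and even.*

For a Hermitian functional $\varphi$ on $M_D(\mathbb C)$,
$$(\mathrm{id}\otimes\varphi)r(v)=\sum_\lambda\theta_v(\lambda,\zeta_v)E_\lambda(v),\qquad\zeta_v=\sum_\mu\varphi(E_\mu(v))\,\mu .$$
The vectors $\zeta_v$ are bounded, and we can prescribe $\zeta_0\in V$ by choosing $\varphi$. By (b), choose it so that the numbers $\vartheta(c,\bar\zeta_0)$, $c\in C$, are distinct. For small $v$, let $\Pi_c(v)$ be the spectral projection of $(\mathrm{id}\otimes\varphi)r(v)$ for the eigenvalues near $\vartheta(c,\bar\zeta_0)$. These projections are nonzero, continuous and even.

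If $\bar\lambda=\bar\lambda'$, the corresponding eigenvalues differ by $O(|v|)$. So for each small $v$ there is a map $p:C\to C$ with $\sum_{\bar\lambda=c}E_\lambda(v)\le\Pi_{p(c)}(v)$. Since every $\Pi_c(v)$ is nonzero, $p$ is onto. It is therefore a permutation, and equality holds.

Consider the normalized trace of $r(v)$ on the range of $\Pi_{p(c)}(v)\otimes\Pi_{p(c')}(v)$. By (8) it is $\vartheta(c,c')+O(|v|)$. By continuity it is $\vartheta(p(c),p(c'))+o(1)$. As $C$ is finite, $p$ preserves $\vartheta$ once $v$ is small, so $p=\pm\mathrm{id}$ by (c).

If $p=-\mathrm{id}$, replace every $E_\lambda(v)$ by $E_{-\lambda}(v)$. This preserves (8) and the ranks. We now have $\Pi_c(v)=\sum_{\bar\lambda=c}E_\lambda(v)$ for all small $v$.

*Step 2. An odd map with no zero.*

The matrix
$$K(v)=(\mathrm{id}\otimes\operatorname{Tr})\Big(r(v)\big(\Pi_{\bar\beta}(v)\otimes\textstyle\sum_c c(v)\Pi_c(v)\big)\Big)$$
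is continuous and odd in $v$. By (8),
$$K(v)=\sum_{j=0}^m\Big(\sum_\mu n_\mu\,\mu(v)\,\theta_v(\beta-j\alpha,\mu)\Big)E_{\beta-j\alpha}(v).$$
The only term of $\theta_v(\beta-j\alpha,\mu)$ that depends on $j$ is $(m-2j)\mu(v)$. So the traceless part of $K(v)$, as an operator on the $(m+1)$-dimensional range of $\Pi_{\bar\beta}(v)$, is
$$K_0(v)=\Big(\sum_\mu n_\mu\,\mu(v)^2\Big)\sum_{j=0}^m(m-2j)E_{\beta-j\alpha}(v).$$
It is continuous and odd, and it is nonzero for $v\neq0$.

Transport $K_0(v)$ to the range of $\Pi_{\bar\beta}(0)$ by the partial isometry in the polar decomposition of $\Pi_{\bar\beta}(0)\Pi_{\bar\beta}(v)$. For small $v$ this partial isometry is continuous and even.

We obtain a continuous odd map with no zero, from a small sphere in $\mathfrak z$ to the traceless Hermitian matrices of size $m+1$. The target has real dimension $(m+1)^2-1$, and by (7) the sphere has at least this dimension. This contradicts the Borsuk–Ulam theorem. ∎

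## References

[Bo] F. Boca, Ergodic actions of compact matrix pseudogroups on C\*-algebras, *Astérisque* 232 (1995).

[CJ] A. Chattopadhyay, S. Joardar, Continuous family of compact quantum metric space structures from cocycle twisted crossed product C\*-algebras, arXiv:2609.11316.

[GKL] E. Gardella, M. Kalantar, M. Lupini, Rokhlin dimension for compact quantum group actions, *J. Noncommut. Geom.* 13 (2019).

[Gr] D. Gruber, Groups with graphical C(6) and C(7) small cancellation presentations, *Trans. Amer. Math. Soc.* 367 (2015); arXiv:1210.0178.

[GS] D. Gruber, A. Sisto, Infinitely presented graphical small cancellation groups are acylindrically hyperbolic, *Ann. Inst. Fourier* 68 (2018); arXiv:1408.4488.

[Ha] E. Hawkins, Quantization of multiply connected manifolds, arXiv:math/0304246.

[KW] E. Kirchberg, S. Wassermann, Operations on continuous bundles of C\*-algebras, *Math. Ann.* 303 (1995).

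[Li] H. Li, Compact quantum metric spaces and ergodic actions of compact quantum groups, *J. Funct. Anal.* 256 (2009); arXiv:math/0411178.

[LNW] F. Lehner, M. Neuhauser, W. Woess, On the spectrum of lamplighter groups and percolation clusters, *Math. Ann.* 342 (2008).

[LPS] A. Lubotzky, R. Phillips, P. Sarnak, Ramanujan graphs, *Combinatorica* 8 (1988).

[MSS] A. Marcus, D. Spielman, N. Srivastava, Interlacing families I: bipartite Ramanujan graphs of all degrees, *Ann. of Math.* 182 (2015); arXiv:1304.4132.

[Os] D. Osajda, Small cancellation labellings of some infinite graphs and applications, *Acta Math.* 225 (2020); arXiv:1406.5015.

[Po] P. Podleś, Symmetries of quantum spaces. Subgroups and quotient spaces of quantum SU(2) and SO(3) groups, *Comm. Math. Phys.* 170 (1995).

[Ri] M. Rieffel, Continuous fields of C\*-algebras coming from group cocycles and actions, *Math. Ann.* 283 (1989).

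[St] R. Strebel, Small cancellation groups, appendix to *Sur les groupes hyperboliques d'après Mikhael Gromov*, Birkhäuser, 1990.

[VV] S. Vaes, R. Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, *Duke Math. J.* 140 (2007).

[Yu] G. Yu, Projections in reduced group C\*-algebras with prescribed trace values in (0,1), arXiv:2610.35674.
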